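\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{The chiral Anomalous Hall effect in spin glass and re-entrant alloys:\\ memory, sign and strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real space Berry phase contribution to the Hall effect of a disordered canted magnet is calculated to first order in the spin-orbit coupling. For any band structure it is the only contribution which remembers earlier directions of the magnetization, so its slow part can be measured by turning the sample, with no subtraction. For a dilute alloy with contact exchange and Fert-Levy spin-orbit scattering the disorder average is carried out explicitly. This gives the sign and the strength of the effect in terms of phase shifts, a $c^{7/3}$ concentration scaling in the spin glass, and a closed relation to the degree of canting in the mean field re-entrant ferromagnet.
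\end{abstract}

\pacs{75.10.Nr, 75.50.Lk, 72.10.Fk}

\maketitle

It has been known since the work of Hall that a magnetized metal shows a transverse voltage which the Lorentz force alone cannot explain \cite{nagaosa:10}. If the Hall field is written ${\bf h}\times{\bf j}$, the traditional description is
\begin{equation}
{\bf h}=R_0{\bf B}+R_s{\bf M}.
\label{canon}
\end{equation}
The anomalous Hall effect (AHE) coefficient $R_s$ collects the Karplus-Luttinger (KL) \cite{karplus:54}, skew scattering and side jump terms.

Non-coplanar spins add a real space Berry phase term. In a disordered magnet it has a non-zero mean because the spin-orbit interaction favours one chirality \cite{ye:99,lyanda:01,tatara:02,kawamura:03}. Pureur et al \cite{pureur:05} (see also \cite{fabris:06}) subtracted extrapolated ordinary and KL terms from the Hall signal of ${\bf Au}$Fe alloys. They found a large remainder, which grows with the canting and survives above the canting temperature $T_k$, and they identified it with the chiral term. They pointed out that theory fixed neither its sign, nor its size, nor its dependence on transverse spin correlations.

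Two difficulties have remained. First, canting can change the AHE even when the spins are coplanar \cite{kipp:21,bouaziz:21}, so a correlation with canting does not establish a Berry phase origin. Secondly, the Hall weight of a triangle of spins \cite{tatara:02} and the Dzyaloshinskii-Moriya (DM) energy \cite{fert:80} both oscillate with distance, and it is the alloy average of their product which is needed. Kawamura \cite{kawamura:03} represented the spin-orbit energy by a field conjugate to the total chirality, which gives a rough estimate with the sign of that field as an input. A later review still regarded the sign and strength as very hard to estimate \cite{campbell:10}. Closest to the present calculation are the work of Lyanda-Geller et al \cite{lyanda:01} on triads of sites in hopping conduction, and that of Ishizuka and Nagaosa on scattering by spin clusters and by the chirality which a non-magnetic impurity induces in a ferromagnet \cite{ishizuka}. These do not give the average for a metal with randomly placed, interacting spins.

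Here we address both difficulties. We first derive the general law which replaces equation (\ref{canon}), equation (\ref{memory}), and show that it isolates the chiral term. We then perform the alloy average in the dilute limit, equation (\ref{main}), and evaluate the result in the spin glass and re-entrant regimes. Throughout, the moments are classical unit vectors ${\bf n}_i$ which move slowly compared with the electrons, dipolar forces are neglected, and the spin-orbit coupling is kept to first order. Thermal averages are written $\langle\ \rangle$ and disorder averages with a bar. The Zeeman energy is $-H\sum_i n_i^z$, the reduced magnetization is $m=\overline{\langle n_i^z\rangle}$, and $\beta=1/k_BT$.

Consider an alloy of any concentration and band structure whose disorder is statistically cubic or isotropic. Starting from the paramagnetic state, let the temperature and the field strength follow any history while the sample is slowly turned. Refer orbital vectors (Latin indices) to axes fixed in the sample, and spins (Greek indices) to laboratory axes with $z$ along the field. The spin-orbit operator is then $\sum O_{a\mu}(t)\ell_a\sigma_\mu$, where $\bm\ell$ is an orbital axial vector and $O$ is the rotation relating the two frames. The field direction seen from the sample is $u_a(t)=O_{az}(t)$. For a given spin configuration, the energy and the Hall vector are to first order
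\begin{equation}
E_0+\sum O_{a\mu}W_{a\mu},\qquad h_c=X_c+\sum O_{a\mu}Y_{ca\mu}.
\label{expand}
\end{equation}
The coefficients are evaluated without spin-orbit coupling. Latin indices therefore transform only under rotations of the atomic positions, and Greek indices only under rotations of the spins. (This separation is familiar for ordered magnets \cite{liu:25,rau:26}.)

The vector ${\bf X}$ is the real space Berry phase term, to all orders in the exchange. It is invariant under a common rotation of the spins, and by the Onsager relation it is odd under their reversal. For coplanar spins the reversal is itself a rotation, so ${\bf X}=0$. All the other anomalous terms, including any dependence they have on canting, are in $Y$.

Let the spins obey any dynamics driven by their energy and by an isotropic heat bath. Without spin-orbit coupling their evolution does not depend on $O(t)$, and it is statistically symmetric about $z$. This is true however far the system is from equilibrium. Linear response about that evolution gives
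\begin{align}
\langle h_c(t)\rangle={}&\langle X_c\rangle_0+\sum O_{a\mu}(t)\langle Y_{ca\mu}\rangle_0\nonumber\\
&+\sum\int^t K_{ca\mu}(t,t')\,O_{a\mu}(t')\,dt',
\end{align}
where $K_{ca\mu}$ is the response of $X_c$ to the perturbation $W_{a\mu}$. Now average over the disorder. The cubic rotations leave no vector invariant, and their only invariant second rank tensor is $\delta_{ca}$. Symmetry about $z$ selects $\mu=z$. So the first term vanishes and both tensors are proportional to $\delta_{ca}\delta_{\mu z}$. The orbital action of the field is a perturbation proportional to $Bu_a$ with no Greek index; by the same argument it gives the ordinary Hall term and an addition to the kernel. Hence
\begin{equation}
{\bf h}(t)=[R_0B+\rho_d(t)]\,{\bf u}(t)+\int^t K(t,t')\,{\bf u}(t')\,dt'.
\label{memory}
\end{equation}
The scalars $\rho_d$ and $K$ do not depend on how the sample is turned, and the integral is exactly $\overline{\langle{\bf X}\rangle}$. The magnetization itself stays along ${\bf u}(t)$, since its first order correction has a single Latin index and averages to zero.

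For a fixed field direction one measures only the sum of $R_0B$, $\rho_d$ and the chiral resistivity $\rho_\chi=\int^tK\,dt'$. Suppose instead that a foil is cooled with the field along its normal, and is turned at time $t_w$ so that the field lies in its plane. The normal component of ${\bf h}$, which is what the Hall contacts measure, is then
\begin{equation}
h_{\rm rem}(t)=\int^{t_w}K(t,t')\,dt'.
\label{rem}
\end{equation}
Equation (\ref{canon}) predicts zero for any $R_s$. The remanent signal (\ref{rem}) is purely chiral, and no model of the KL term is needed to extract it. (Anisotropic magnetoresistance is removed by interchanging current and voltage contacts.) The same is true of the quadrature Hall signal of a steadily rotating sample. Both experiments detect that part of the chirality which relaxes more slowly than the sample turns.

Tatara and Kawamura \cite{tatara:02} remarked that varying the field direction might help to separate the mechanisms, and rotation experiments are an established probe of spin glass anisotropy \cite{alloul:80}. Equation (\ref{memory}) specifies what should be measured, and it also supplies a test of the first order approximation. If the foil is cooled with the field in its plane and turned to the normal at $t_w$, the signal obtained plus (\ref{rem}) must equal the usual field cooled signal.

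To calculate $K$ we combine the contact exchange of Ref.~\cite{tatara:02} with the $d$ wave spin-orbit scattering of Ref.~\cite{fert:80}. The host is a monovalent free electron metal of density $n_e=k_F^3/3\pi^2$, with impurities of density $n_s=cn_e$. Each impurity has $s$ wave phase shifts $\pm\delta$ for electron spin along $\pm{\bf n}_i$. It also has a $d$ wave phase shift $\eta$, with a small splitting $\Delta=\eta_{5/2}-\eta_{3/2}$. Neither $\delta$ nor $\eta$ need be small. The amplitude for scattering from $\hat{\bf k}$ to $\hat{\bf k}'$ through an angle $\vartheta$ is $\tau_i/k_F$, where
\begin{align}
\tau_i={}&i\sin^2\delta+5e^{i\eta}\sin\eta\,P_2(\cos\vartheta)+b\,\bm\sigma\cdot{\bf n}_i\nonumber\\
&+3i\Delta e^{2i\eta}\cos\vartheta\;\bm\sigma\cdot(\hat{\bf k}\times\hat{\bf k}'),
\label{amp}
\end{align}
and $b=\frac12\sin2\delta$. We omit the orbital action of the field from now on.

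The positions ${\bf R}_i$ are random, with mean spacing $\bar r$ and minimum separation $r_0$. We work to leading order in $1/k_F\bar r\propto c^{1/3}$. The distribution of the ${\bf R}_i/\bar r$, the number of spins and the ratios of the magnetic energies to $k_BT$ are held fixed, and the bulk limit is taken afterwards.

For a triangle of impurities let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. Let $\alpha_l$ be the angle at vertex $l$, $r_l$ the opposite side, and $\bm\nu$ the unit normal about which $1,2,3$ run anticlockwise. We write
\begin{gather*}
x_l=k_Fr_l,\qquad L=x_1+x_2+x_3,\\
{\bf v}_l={\bf n}_i\times{\bf n}_j,\qquad \chi={\bf n}_l\cdot{\bf v}_l .
\end{gather*}

We need ${\bf X}$ at $\Delta=0$. The amplitude (\ref{amp}) is then even in $\hat{\bf k}$ and in $\hat{\bf k}'$, and its total cross section is independent of spin. The Boltzmann equation for independent impurities is therefore solved by a displaced Fermi sphere, the same for both spin directions. The mean free path, of order $\bar r(k_F\bar r)^2$, is much longer than $\bar r$, so interference within a cluster is a small correction to the collision integral. By momentum balance a cluster of differential cross section $d\sigma$ in a volume $V$ contributes
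\[
\rho_{ab}=\frac{3\hbar k_F}{n_ee^2V}\int\frac{d\hat{\bf k}}{4\pi}\int d\sigma\,(\hat k_a-\hat k'_a)\hat k_b .
\]
If the cluster amplitude is ${\cal T}/k_F$, the antisymmetric part is
\begin{equation}
{\bf X}=-\frac{9\pi^3\hbar}{e^2k_F^4V}\int\frac{d\hat{\bf k}\,d\hat{\bf k}'}{(4\pi)^2}\,(\hat{\bf k}\times\hat{\bf k}')\,{\rm tr}\,{\cal T}{\cal T}^\dagger .
\label{balance}
\end{equation}

Expand ${\cal T}$ in paths, with a propagator $e^{ix}/x$ between successive sites. Two interfering paths which begin on the same site, or end on the same site, give zero in (\ref{balance}) by parity. Otherwise each angular integral costs a factor $1/x$. Terms involving only two sites vanish, because the mirror planes of a pair allow no axial vector. The leading term is thus the interference of double scattering on two sites with single scattering on a third. By the symmetries of ${\bf X}$ only its part proportional to $\chi$ survives.

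Take the single scattering on site 3. The angular mean of $\hat{\bf k}e^{i{\bf k}\cdot{\bf r}}$ is $ij_1(k_Fr)\hat{\bf r}$, so the two orders of scattering on sites 1 and 2 contribute to the integral
\[
-\bm\nu\sin\alpha_3\,j_1(x_1)j_1(x_2)\;2{\rm Re}\Big\{\frac{e^{ix_3}}{x_3}{\rm tr}\big([\tau_1,\tau_2]\tau_3^\dagger\big)\Big\}.
\]
The trace is $4ib^3\chi$. With $j_1(x)\simeq-\cos x/x$, each triangle gives
\begin{equation}
{\bf X}_\triangle=-\frac{72\pi^3\hbar b^3}{e^2k_F^4V}\frac{\chi\,\bm\nu}{x_1x_2x_3}\sum_l\sin\alpha_l\cos x_i\cos x_j\sin x_l .
\label{X}
\end{equation}
For small $\delta$ this has the form found in Ref.~\cite{tatara:02}.

The energy follows from Lloyd's formula \cite{lloyd:67}. Multiple scattering changes the integrated density of states by $-\pi^{-1}{\rm Im}\ln\det(1-\tau g)$, where $g$ is the intersite propagator. Expand the logarithm in closed paths, and integrate up to $\epsilon_F$ keeping the leading end point term. An oriented loop through distinct sites, with total phase $L$, has energy
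\[
\frac{2\epsilon_F}{\pi L\prod x}\,{\rm Re}\Big[e^{iL}\,{\rm tr}\prod\tau\Big].
\]
Two sites give the RKKY interaction
\begin{equation}
\frac{2\epsilon_Fb^2}{\pi}\,\frac{\cos2x_{ij}}{x_{ij}^3}\;{\bf n}_i\cdot{\bf n}_j,\qquad x_{ij}=k_F|{\bf R}_i-{\bf R}_j| .
\label{rkky}
\end{equation}
We allow in addition any isotropic exchange which does not oscillate on the scale $1/k_F$, such as a ferromagnetic coupling producing re-entrance.

The mirror planes also forbid a pair energy linear in $\Delta$. On a triangle, the spin-orbit vertex at site 3 has $\cos\vartheta=-\cos\alpha_3$, and $\hat{\bf k}\times\hat{\bf k}'=\pm\bm\nu\sin\alpha_3$ for the two senses of circulation. The two traces add up to
\begin{align*}
&-\tfrac32i\Delta e^{2i\eta}\sin2\alpha_3\,{\rm tr}\big(\bm\sigma\cdot\bm\nu\,[\tau_2,\tau_1]\big)\\
&\qquad=-6b^2\Delta e^{2i\eta}\sin2\alpha_3\;\bm\nu\cdot{\bf v}_3 .
\end{align*}
The DM energy at large distance is therefore
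\begin{equation}
W_\triangle=-\frac{12\epsilon_Fb^2\Delta}{\pi}\,\frac{\cos(L+2\eta)}{x_1x_2x_3L}\sum_l\sin2\alpha_l\;\bm\nu\cdot{\bf v}_l .
\label{W}
\end{equation}

We must now average the response of $\sum{\bf X}_\triangle$ to $\sum W_\triangle$, in a frustrated system whose couplings depend on the same positions. This can be done without solving the spin problem, because in the dilute limit the phases $x_{ij}$ modulo $2\pi$ become uniform, independent of each other, and independent of the scaled positions ${\bf y}_i={\bf R}_i/\bar r$. To see this, take integers $p_{ij}$, not all zero. The function $\sum_{i<j} p_{ij}|{\bf y}_i-{\bf y}_j|$ is analytic and non-constant on the connected set of distinct positions. Its gradient is thus non-zero almost everywhere, and under any integrable weight its values have a density. By the Riemann-Lebesgue lemma the weighted mean of $\exp(i\sum p_{ij}x_{ij})$ tends to zero, which is the stated property.

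The unperturbed spins depend on the phases only through $\cos2x_{ij}$, and they are unaffected by a rotation of all the positions. We can therefore make three averages with the spin problem held fixed.

(i) Average over $x_{ij}\to x_{ij}+\pi$. If two triangles differ, the first has a side which is not in the second. Shifting that phase reverses (\ref{X}) and leaves (\ref{W}) unchanged. So only the response of each triangle to its own DM energy survives.

(ii) Average over $x_l\to-x_l$ in the oscillating factors, for each side separately. This replaces $e^{ix}\cos x$ by $\cos^2x$, and $e^{ix}\sin x$ by $i\sin^2x$. So $\cos x_i\cos x_j\sin x_l\cos(L+2\eta)$ becomes $-\sin2\eta\,\cos^2x_i\cos^2x_j\sin^2x_l$.

(iii) Average over rotations of the positions. This replaces $\nu_z\,\bm\nu\cdot{\bf v}_l$ by $v_l^z/3$.

Let $\Gamma_l$ be the response of $\langle\chi\rangle$ to an energy $-\varepsilon v_l^z$, per unit $\varepsilon$, in the full interacting system. Collecting the factors,
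\begin{equation}
\rho_\chi=\frac{A}{V}\,\overline{\sum_\triangle w_\triangle\sum_l\Gamma_l\sin2\alpha_l},
\label{main}
\end{equation}
with
\begin{align}
A&=\frac{288\pi^2\hbar\,\epsilon_F}{e^2k_F^4}\;b^5\Delta\sin2\eta,\label{A}\\
w_\triangle&=\frac{\sum_l\sin\alpha_l\cos^2x_i\cos^2x_j\sin^2x_l}{(x_1x_2x_3)^2L}\ \ge0 .\label{w}
\end{align}
The oscillations have combined into a positive weight. The same formula gives $K(t,t')$ when $\Gamma_l$ is the two-time response. In equilibrium $\Gamma_l=\beta\langle\chi v_l^z\rangle$.

Two geometrical identities will be used. The first is $\sum_l\sin2\alpha_l=4\prod_l\sin\alpha_l\ge0$. For the second, write $r_l=D\sin\alpha_l$, with $D$ the diameter of the circumscribed circle. The Jacobian from $(\ln D,\alpha_1,\alpha_2)$ to the $\ln r_l$ is $\sum_l\cot\alpha_i\cot\alpha_j=1$. For positions uncorrelated beyond $r_0$ we thus have
\begin{align}
\frac1V\sum_\triangle&\to\frac{8\pi^2n_s^3}{6}\int r_1r_2r_3\,dr_1dr_2dr_3\nonumber\\
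&=\frac{4\pi^2n_s^3}{3}\int(r_1r_2r_3)^2\,\frac{dD}{D}\,d\alpha_1d\alpha_2 .
\label{measure}
\end{align}

Take first the RKKY spin glass, in equilibrium and in linear response to $H$. In a bulk sample this covers all temperatures above the freezing temperature $T_g$. By isotropy in zero field,
\[
\langle\chi v_l^z\rangle=\frac{\beta H}{3}\sum_p\langle\chi\;{\bf v}_l\cdot{\bf n}_p\rangle .
\]
The terms $p=i,j$ vanish identically, and $p=l$ gives $\langle\chi^2\rangle$. For a site $p$ outside the triangle we use the usual gauge argument. Shifting all the phases $x_{pq}$ by $\pi/2$ reverses every coupling of that site, which is equivalent to ${\bf n}_p\to-{\bf n}_p$, and leaves $w_\triangle$ unchanged. These terms therefore average to zero. The same argument gives $m=\beta H/3$, so
\begin{equation}
\frac{\rho_\chi}{m}=\frac{4A\beta}{V}\,\overline{\sum_\triangle w_\triangle\,\langle\chi^2\rangle\prod_l\sin\alpha_l}.
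\label{glass}
\end{equation}
No decoupling of the spins has been made. Equation (\ref{glass}) provides a microscopic basis for Kawamura's relation between $R_s$ and a chiral susceptibility \cite{kawamura:03}, and it fixes the coefficient. Every term of the sum is non-negative, so
\begin{equation}
{\rm sign}(\rho_\chi/m)={\rm sign}(\Delta\,\sin2\delta\,\sin2\eta).
\label{sign}
\end{equation}
The effect reverses when the $d$ phase shift passes through resonance. At this order it is absent if the spin-orbit scattering is treated in the Born approximation, $\eta=0$.

The rule also holds at arbitrary magnetization to lowest order in the virial expansion \cite{larkin:70}, where each triangle is isolated in a uniform applied or molecular field $H$. Put ${\bf S}={\bf n}_1+{\bf n}_2+{\bf n}_3$, and let ${\cal L}$ be the Langevin function. Averaging over common rotations of the three spins replaces $v_l^z$ by ${\cal L}(\beta HS)\,{\bf v}_l\cdot{\bf S}/S$. Since ${\bf v}_l\cdot{\bf S}=\chi$, all three $\Gamma_l$ equal $\beta\langle\chi^2{\cal L}(\beta HS)/S\rangle$. This has the sign of $H$ whatever the three couplings.

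Define a thermal length $r_T$ by $(k_Fr_T)^3=2\beta\epsilon_Fb^2/\pi$. For $r_0\ll r_T,\bar r$, rescaling all lengths in (\ref{glass}) by $r_T$ gives
\begin{equation}
\frac{\rho_\chi}{m}=\frac{\hbar}{e^2k_F}\,b^3\Delta\sin2\eta\;c^3(k_Fr_T)^2\,\Phi(n_sr_T^3),
\label{scaling}
\end{equation}
where $\Phi$ is positive and independent of the phase shifts. Thus $\rho_\chi/m$ varies as $c^{7/3}$ at fixed $T/c$, and as $c^3T^{-2/3}$ for $T\gg T_g$.

We have to check here that $r_0$ drops out. By (\ref{w}) and (\ref{measure}) the sum is bounded by a multiple of $\int dD\,D^{-2}\overline{\langle\chi^2\rangle}$. Fix all spins except ${\bf n}_3$, and write its field as ${\bf f}={\bf f}_0+{\bf f}'$, where ${\bf f}_0=J_{13}{\bf n}_1+J_{23}{\bf n}_2$. Then ${\bf f}_0\cdot{\bf v}_3=0$ and $f_0\ge|J_{13}|v_3$. A classical spin obeys $\langle({\bf n}\cdot{\bf e})^2\rangle\le(k_BT+|{\bf f}\cdot{\bf e}|)/f$ for any unit vector ${\bf e}$. Using this when $f_0\ge2f'$, and $\chi^2\le v_3$ otherwise, we find $\langle\chi^2\rangle\le2\langle k_BT+f'\rangle/|J_{13}|$. As $\langle\chi^2\rangle\le1$ it is also below the square root of this bound, whose disorder average is $O(D^{3/2})$. So the integral converges at small $D$.

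We turn to the re-entrant ferromagnet, described by the mean field model of Gabay and Toulouse \cite{gabay:81} with relaxational dynamics. The $N$ spins have infinite range Gaussian couplings $J_{ij}$, with a ferromagnetic mean and variance $J^2/N$, which take the place of (\ref{rkky}). For $N\to\infty$ and after averaging over the couplings, any three given spins evolve independently \cite{sompolinsky:82}. Let $C(t,t')=\overline{\langle n^x(t)n^x(t')\rangle}$, and let $G(t,t')$ be the corresponding local response.

The energy $-\varepsilon v_l^z$ exerts a transverse field $\varepsilon(n_j^y,-n_j^x)$ on spin $i$, and $\varepsilon(-n_i^y,n_i^x)$ on spin $j$. Each of these four components contributes $CG$ to the response of $v_l^z$, and the third spin supplies a factor $m$. Hence
\begin{equation}
K(t,t')=4\kappa\,m(t)\,C(t,t')\,G(t,t'),
\label{kernel}
\end{equation}
where $\kappa$ is the value of (\ref{main}) for $\Gamma_l=1$. The phase average of $w_\triangle$ is now $[8k_FD(x_1x_2x_3)^2]^{-1}$. Integrating (\ref{measure}) over $D>r_0/\sin\alpha$, where $\alpha$ is the smallest angle, gives $\kappa=2\pi^2n_s^3AI/3k_F^7r_0$, with
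\begin{align*}
I&=3\int_0^{\pi/3}\!d\alpha\,\sin^2\alpha\int_\alpha^{\pi-2\alpha}\!d\alpha'\sin\alpha'\sin(\alpha+\alpha')\\
&=\frac32\int_0^{\pi/3}\!d\alpha\,\sin^2\alpha\,[(\pi-3\alpha)\cos\alpha+\sin3\alpha]\\
&=\frac32\Big(\frac5{24}+\frac{11}{60}\Big)=\frac{47}{80}.
\end{align*}
Therefore
\begin{equation}
\kappa=\frac{188}{45\pi^2}\,\frac{\hbar}{e^2k_F}\,\frac{\epsilon_F\,c^3}{k_Fr_0}\;b^5\Delta\sin2\eta .
\label{kappa}
\end{equation}

The total signal can be expressed through equal time quantities. Let ${\bf f}_i=\sum_jJ_{ij}{\bf n}_j+H\hat{\bf z}$ be the local field. By the same counting as above, the derivative of $\overline{\langle{\bf n}_i^\perp\cdot{\bf n}_j^\perp\rangle}$ with respect to $J_{ij}$ is $4\int CG\,dt'$, while the correlation itself vanishes for $N\to\infty$. Gaussian integration by parts then gives $\overline{\langle{\bf n}_i^\perp\cdot{\bf f}_i^\perp\rangle}=4J^2\int CG\,dt'$, so that
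\begin{equation}
\rho_\chi=\frac{\kappa m}{J^2}\,\overline{\langle{\bf n}^\perp\cdot{\bf f}^\perp\rangle}
\ \xrightarrow[T\to0]{}\ \frac{\kappa m}{J^2}\,\overline{f\sin^2\theta}.
\label{canting}
\end{equation}
Here $\theta$ is the local canting angle, and the limit uses only the alignment of each spin with its field. At finite $T$, when each spin is equilibrated in its instantaneous field, the average equals $\overline{\langle f_\perp^2{\cal L}(\beta f)/f\rangle}\ge0$. The sign rule (\ref{sign}) thus extends through the canted phase. The chiral term is proportional to the magnetization times the exchange energy gained by canting. This is the explicit form, in this model, of the transverse moment term which Pureur et al proposed adding to (\ref{canon}).

In equilibrium above $T_k$ one has $G=\beta\,\partial_{t'}C$, and $C$ decays from $Q=\overline{\langle(n^x)^2\rangle}$ to zero. Equation (\ref{kernel}) gives
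\begin{equation}
\rho_\chi=2\kappa\beta mQ^2 .
\label{above}
\end{equation}
So there is a chiral term without static canting, but its remanence decays. Below $T_k$ the correlation $C$ has a plateau $q>0$. If one adopts the standard ageing form $G=\beta\,\xi(C)\,\partial_{t'}C$, with $0\le\xi\le1$ \cite{cugliandolo:94}, the signal (\ref{rem}) on the plateau is
\begin{equation}
h_{\rm rem}=4\kappa\beta m\int_0^q\xi(C)\,C\,dC .
\end{equation}
The term seen above $T_k$ by Pureur et al and the history dependent term emphasized by Taniguchi et al \cite{taniguchi:04} can thus be read as the fast and slow parts of one kernel.

Equation (\ref{main}) also gives the effect of spatial correlations. Suppose that the transverse components are small and Gaussian in equilibrium, with $\langle n_i^xn_j^x\rangle=\langle n_i^yn_j^y\rangle=Q\gamma(r_{ij})$ and no $xy$ correlation. Then $\chi\simeq\sum_lv_l^z$. With $d_l=1-\gamma(r_l)$, Wick's theorem gives
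\begin{equation}
\Gamma_l=2\beta Q^2\,d_l\,(d_i+d_j-d_l).
\end{equation}
Let $\gamma$ be decreasing and convex, for instance exponential with any range. Then $d$ is increasing and subadditive, so all $\Gamma_l\ge0$. Let $r_3$ be the longest side. Since $\Gamma_3-\Gamma_1=2\beta Q^2(d_3-d_1)(d_2-d_1-d_3)\le0$, and similarly for $\Gamma_2$, the smallest response is $\Gamma_3$. Only $\sin2\alpha_3$ can be negative, so
\[
\sum_l\Gamma_l\sin2\alpha_l\ge\Gamma_3\sum_l\sin2\alpha_l\ge0 .
\]
Ferromagnetic correlations of this kind change the strength of the effect but cannot reverse it. Such correlations were suggested in Ref.~\cite{pureur:05} as the cause of the sign change between $8\%$ and $12\%$Fe. In the present model that explanation would require correlations outside this class.

For orientation, take $k_F=1.21$\,\AA$^{-1}$, $\epsilon_F=5.5$\,eV, $k_Fr_0=3.5$ and $c=0.18$, with illustrative values $m=0.7$, $Q=0.2$, $T=100$\,K and $B=0.25$\,T. Equations (\ref{kappa}) and (\ref{above}) give
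\[
\rho_\chi/B\approx\Delta\,\sin^52\delta\,\sin2\eta\times10^{-9}\ {\rm m^3/C}.
\]
The data of Ref.~\cite{pureur:05} are on the scale $10^{-9}\,{\rm m^3/C}$, which the model approaches only if both the exchange and the spin-orbit scattering are strong. This estimate is an extrapolation. In concentrated ${\bf Au}$Fe the product $k_Fr_0$ is not large and the exchange acts through a $d$ resonance, so we do not claim to have derived the sign for that alloy. The measured remainder may also contain a canting dependent part of $\rho_d$, which we have not calculated. Equation (\ref{memory}) is free of these model assumptions, although the strong anisotropy of ${\bf Au}$Fe \cite{alloul:80} makes its superposition test essential.

To summarize, at first order in the spin-orbit coupling the Hall vector of a disordered magnet has an instantaneous part along the magnetization and a retarded part, and the retarded part is exactly the real space Berry phase term. For the dilute alloy with contact exchange and Fert-Levy scattering this term reduces to a sum over single triangles with positive weights. Its sign and strength then follow from the phase shifts, both in the spin glass above freezing and throughout the mean field re-entrant phase. A Hall voltage which remains after the magnetization has been turned into the plane of the foil would identify the mechanism directly.

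\end{document}
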